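# Every algebra of finite global dimension is a vertex quotient of a 4-representation-finite algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge4$ we determine, over an infinite field, which bound quiver algebras arise from $n$-representation-finite algebras by deleting vertices. They are exactly the quotients of algebras of finite global dimension. In characteristic zero they are exactly the algebras whose radical consists of sums of commutators. For every $n\ge3$ and every field, a quiver is a full subquiver of the quiver of an $n$-representation-finite bound quiver algebra if and only if it has no loops. Both statements fail for $n\le2$.

## 1. Introduction

Algebras are finite-dimensional over a field $k$. An algebra is *elementary* if it is $kQ/I$ with $I$ admissible, and *triangular* if moreover $Q$ is acyclic. Following Iyama and Oppermann [IO1], $\Lambda$ is *$n$-representation-finite* if $\operatorname{gl.dim}\Lambda\le n$ and $\Lambda$ has an $n$-cluster tilting module.

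For $n=1$, Gabriel's theorem classifies these algebras by a local condition: the quiver must contain no extended Dynkin subquiver. The classification for $n\ge2$ is a central open problem, and a first question is which local configurations are forbidden. Call $\Lambda/\Lambda e\Lambda$, for an idempotent $e$, a *vertex quotient* of $\Lambda$. The module categories of the vertex quotients are exactly the Serre subcategories of $\operatorname{mod}\Lambda$.

> Which algebras are vertex quotients of $n$-representation-finite algebras?

**Previous results.** Iyama and Oppermann [IO1] constructed the algebras of type $A$ by $n$-APR tilting. Herschend and Iyama constructed tensor products [HI1] and described the case $n=2$ by selfinjective quivers with potential [HI2]. Chan, Iyama and Marczinzik [CIM] obtained examples, with varying $n$, from every twisted fractionally Calabi–Yau algebra of finite global dimension.

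It was long open whether the quiver must be acyclic [HIO, 5.9]. Tomonaga [To] recently found a 2-representation-finite algebra with an oriented cycle. To my knowledge, neither the possible full subquivers nor the possible vertex quotients were known for any $n\ge2$.

We show that for $n\ge4$ the only restriction is the one imposed by finite global dimension. Write $NK_1(A)=\ker(K_1(A[t])\to K_1(A))$, and let $[A,A]$ be the span of the commutators.

**Theorem A.** *Let $k$ be infinite, let $n\ge4$, and let $A$ be an elementary algebra. The following are equivalent.*

1. *$A$ is a vertex quotient of an $n$-representation-finite algebra $\Lambda$.*
2. *$A$ is a quotient of an algebra of finite global dimension.*
3. *$NK_1(A)=0$.*

*If $\operatorname{char}k=0$, they are also equivalent to:*

4. *$\operatorname{rad}A\subseteq[A,A]$.*

*In (1), $\Lambda$ can be chosen elementary and fractionally Calabi–Yau.*

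The integer $n$ is independent of $A$, even when $A$ has global dimension much larger than $n$.

**Theorem B.** *Let $k$ be any field and $n\ge3$. A finite quiver is a full subquiver of the quiver of an elementary $n$-representation-finite algebra if and only if it has no loops. For $n\le2$, both this statement and Theorem A are false.*

**Corollary C.** *Let $k$ be infinite and $n\ge4$.*

1. *The module category of any elementary algebra of finite global dimension is a Serre subcategory of the module category of an $n$-representation-finite algebra.*
2. *Every elementary algebra is of the form $f(\Lambda/\Lambda e\Lambda)f$, with $\Lambda$ $n$-representation-finite and $e,f$ idempotents.*
3. *There are $n$-representation-finite algebras that are not quasi-hereditary.*

I do not know whether Theorem A holds for $n=3$ or over finite fields.

**Method.** Sections 2 and 3 show that a class of vertex quotients of $n$-representation-finite algebras is closed under an operation resembling graph minors. Sections 4 and 5 obtain every triangular algebra as a minor of a four-dimensional grid. Section 6 shows that every elementary algebra with $NK_1=0$ is a minor of a triangular algebra.

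Modules are finite-dimensional left modules, viewed as representations, unless stated otherwise. Paths compose from right to left, and $D=\operatorname{Hom}_k(-,k)$.

## 2. Minors

A map $\sigma:P_1\to P_0$ of projective $A$-modules is *rigid* if
$$\operatorname{Hom}(P_1,P_0)=\operatorname{End}(P_0)\,\sigma+\sigma\operatorname{End}(P_1).$$
Regard $\sigma$ as a matrix over $A$. The universal localisation $A_\sigma$ is obtained by adjoining the entries of an inverse matrix. Its modules are the $A$-modules $M$ for which $\operatorname{Hom}(\sigma,M)$ is bijective.

If $\sigma$ is rigid, then $A_\sigma$ is finite-dimensional. Indeed, the identity $\sigma^{-1}(u\sigma+\sigma v)\sigma^{-1}=\sigma^{-1}u+v\sigma^{-1}$ shows that it is spanned by words containing at most one entry of $\sigma^{-1}$.

A *minor* of $A$ is an algebra obtained by finitely many localisations at rigid maps and Morita equivalences. We use the same word for the corresponding subcategory of $\operatorname{mod}A$. A single step is Jasso's $\tau$-tilting reduction [Ja]. The following operations give minors.

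* **(M1)** Kill an idempotent. This inverts a map $0\to P$.
* **(M2)** Invert an element that spans $e_yAe_x$.
* **(M3)** Let $z$ be a vertex without loops, and let $x_i\to z$ be all its incoming arrows. Require $\bigoplus_iM(x_i)\to M(z)$ to be bijective. This is rigid because every path from some $x_i$ to $z$ ends with one of these arrows. The dual operation for outgoing arrows is also allowed.

**Lemma 2.1.** *Let $1=e_1+\dots+e_s$ be a sum of orthogonal idempotents with $e_iAe_j=0$ for $i<j$. Let $\mathcal W_i$ be a minor of $\operatorname{mod}e_iAe_i$. Then $\{M: e_iM\in\mathcal W_i\text{ for all }i\}$ is a minor of $\operatorname{mod}A$.*

*Proof.* A rigid map $\sigma$ over $e_iAe_i$ induces a rigid map over $A$, since the relevant Hom spaces are the same. The new generators and relations of $A_\sigma$ lie in the $i$-th diagonal block, and a word that leaves a block cannot return to it. Thus $A_\sigma$ is again block triangular. Its $i$-th diagonal block is $(e_iAe_i)_\sigma$, and the others are unchanged. Now iterate. ∎

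To *contract* a block means to require all its arrows to be invertible. The path algebra of a tree contracts to $k$ by repeated use of (M2). By Lemma 2.1, so does a tensor product of such algebras, one factor at a time.

The one-point extension $A[M]$ has as modules the triples $(V,N,\varphi)$, where $V$ is a vector space, $N\in\operatorname{mod}A$, and $\varphi:V\to\operatorname{Hom}_A(M,N)$ is linear. Its new indecomposable projective has radical $M$.

Let $\mathcal M$ be the class of minors of triangular algebras.

**Lemma 2.2.** *The class $\mathcal M$ is closed under quotients.*

*Proof.* Let $A$ be a minor of a triangular algebra $A'$, and let $I$ be an ideal of $A$. Regard $M=A/I$ as an $A'$-module. Then $A'[M]$ is triangular, and $A[M]$ is a minor of it by Lemma 2.1.

Let $P$ be the new projective $A[M]$-module, and let $\sigma:A\to M\subset P$ be the natural map. Every map $A\to P$ has image in $M$, so it factors through $\sigma$. Hence $\sigma$ is rigid. A triple inverts $\sigma$ exactly when the composite
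$$V\xrightarrow{\varphi}\operatorname{Hom}_A(A/I,N)\subseteq N$$
is bijective. This means that $IN=0$ and $\varphi$ is bijective. These triples form $\operatorname{mod}A/I$. ∎

## 3. Minors inside $n$-representation-finite algebras

Let $\nu$ be the Serre functor of $D^b(\operatorname{mod}\Lambda)$, and put $\nu_n=\nu[-n]$. For $\ell\ge1$, call an elementary algebra $\Lambda$ *$(n,\ell)$-good* if
$$\operatorname{gl.dim}\Lambda\le n\qquad\text{and}\qquad\nu^\ell\cong[n(\ell-1)].$$
The second condition says that $\nu\cong\nu_n^{1-\ell}$. We use three known facts.

* **(G1)** An $(n,\ell)$-good algebra is $n$-representation-finite. Indeed, an algebra of global dimension at most $n$ is $n$-representation-finite if and only if $D\Lambda\in\operatorname{add}\{\nu_n^i\Lambda:i\in\mathbb Z\}$ [IO2, Theorem 3.1].
* **(G2)** The tensor product of an $(n,\ell)$-good algebra and an $(n',\ell)$-good algebra is $(n+n',\ell)$-good; compare [HI1]. Global dimensions add, and the bimodule isomorphisms $(D\Lambda)^{\otimes^{\mathbf L}\ell}\cong\Lambda[n(\ell-1)]$ can be tensored together.
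* **(G3)** For odd $\ell\ge3$, every path algebra of type $D_{\ell+1}$ is $(1,\ell)$-good [CDIM, Appendix].

Let $\mathcal K_n$ be the class of algebras $A$ with the following property: for some $\ell$ and some $(n,\ell)$-good $\Lambda$, the category $\operatorname{mod}A$ is equivalent to a Serre subcategory of $\operatorname{mod}\Lambda$ whose objects have projective dimension **at most $n-1$** over $\Lambda$. It suffices to check this bound on simple objects.

**Proposition 3.1.** *The class $\mathcal K_n$ is closed under minors.*

Step 2 of the proof is a variant of Tomonaga's mutation theorem for homogeneous $n$-representation-finite algebras [To].

*Proof.* Let $\operatorname{mod}A\subseteq\operatorname{mod}\Lambda$ be as in the definition, and let $\sigma:P_1\to P_0$ be rigid over $A$.

*Step 1: a torsion pair.* Let $K$ be the kernel of the map obtained by applying the Nakayama functor of $A$ to $\sigma$. Rigidity says that $\sigma$ is a two-term presilting complex. By [AIR], $\operatorname{mod}A$ therefore has the torsion pair
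$$\mathcal T_A=\{M:\operatorname{Hom}(\sigma,M)\text{ is surjective}\},\qquad\mathcal F=\operatorname{Sub}K,$$
and $\operatorname{coker}\sigma\in\mathcal T_A$. Put
$$\theta(M)=\dim\operatorname{Hom}(P_0,M)-\dim\operatorname{Hom}(P_1,M).$$
Then $\theta\ge0$ on $\mathcal T_A$, with equality exactly on $\mathcal W=\operatorname{mod}A_\sigma$. For $0\ne F\in\mathcal F$, the map $\operatorname{Hom}(\sigma,F)$ is injective and not surjective, so $\theta(F)<0$.

Since $\operatorname{mod}A$ is a Serre subcategory, $\mathcal F$ is also the torsion-free class of a torsion pair $(\mathcal T,\mathcal F)$ in $\operatorname{mod}\Lambda$, with $\mathcal T\cap\operatorname{mod}A=\mathcal T_A$. This pair is functorially finite because $\mathcal F=\operatorname{Sub}K$ [Sm]. By [AIR, BZ], there is a basic two-term silting complex $T$ whose bounded t-structure has aisle and heart
$$\mathcal D^{\le0}=\{X:\operatorname{Hom}(T,X[i])=0\text{ for }i>0\},\qquad\mathcal H=\mathcal F[1]*\mathcal T.$$

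*Step 2: $T$ is tilting.* We have $\operatorname{gl.dim}\Lambda\le n$, and objects of $\mathcal F$ have projective dimension at most $n-1$. Hence
$$\operatorname{Hom}(\mathcal H,\mathcal H[i])=0\quad\text{for }i>n.\tag{1}$$
For $X\in\mathcal D^{\le0}$ and $Y\in\mathcal D^{\ge1}$, Serre duality and (1) give
$$\operatorname{Hom}(\nu_n^{-1}X,Y)\cong D\operatorname{Hom}(Y,X[n])=0.$$
Thus $\nu_n^{-1}$ preserves $\mathcal D^{\le0}$, and so does $\nu\cong\nu_n^{1-\ell}$. For $i>0$ it follows that
$$\operatorname{Hom}(T,T[-i])\cong D\operatorname{Hom}(T,\nu T[i])=0.$$

So $T$ is tilting, and the derived equivalence identifies $\mathcal H$ with $\operatorname{mod}\Lambda'$, where $\Lambda'=\operatorname{End}(T)^{\rm op}$. The Euler form of $\Lambda$ is unimodular, hence so is that of $\Lambda'$. Pairing projectives with simples shows that $\Lambda'$ is elementary. By (1), it is $(n,\ell)$-good.

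*Step 3: $\mathcal W$ is a Serre subcategory of $\mathcal H$.* It is closed under extensions. Let $0\to X\to W\to Y\to0$ be exact in $\mathcal H$, with $W\in\mathcal W$. Taking ordinary cohomology shows that $X\in\mathcal T$ and gives an exact sequence
$$0\to H^{-1}Y\to X\to W\to H^0Y\to0,$$
with $H^{-1}Y\in\mathcal F$ and $H^0Y\in\mathcal T$. All its terms are $A$-modules, and
$$\theta(X)+\theta(H^0Y)=\theta(H^{-1}Y).$$
The signs found in Step 1 force $H^{-1}Y=0$ and $X,Y\in\mathcal W$.

Finally, objects of $\mathcal W$ have projective dimension at most $n-1$ over $\Lambda$. Hence $\operatorname{Hom}(\mathcal W,\mathcal H[n])=0$, so the same bound holds over $\Lambda'$. Thus $A_\sigma\in\mathcal K_n$. ∎

## 4. Good algebras with parameters

Tensor products of Dynkin path algebras have no parameters. To realise arbitrary structure constants we need one more family.

Let $C$ be the path algebra of the cycle
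$$1\to4\to7\leftarrow2\to5\to8\leftarrow3\to6\leftarrow1.$$
For $\lambda\in k^\times$, let $M_\lambda$ be the representation with $k$ at every vertex, the map $\lambda^{-1}$ on $3\to8$, and identities elsewhere.

Let $g\ge1$, let $\Xi\subset k^\times$ have $8g$ elements, and put $\ell=15g$. Let $L$ be the path algebra of the alternating line $0\leftarrow1\to2\leftarrow\cdots$ with $\ell-1$ vertices. Let $S_0$ be its simple projective module at $0$.

Define $B$ by adding to $C\otimes L$ one extension vertex for each module $M_\lambda\otimes S_0$, $\lambda\in\Xi$. We call the new vertices *caps*.

**Proposition 4.1.** *The algebra $B$ is $(2,\ell)$-good.*

*Proof.* The algebra $C\otimes L$ has global dimension $2$, and each $M_\lambda\otimes S_0$ has projective dimension $1$. Hence $\operatorname{gl.dim}B\le2$.

Grade $S=k[x,y]$ by $\deg x=3$ and $\deg y=5$. Put
$$R=S/(f),\qquad f=\prod_{\lambda\in\Xi}(x^5-\lambda y^3).$$
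Then $R$ is reduced, $\deg f=8\ell$, and the $a$-invariant is $a=8(\ell-1)$. The stable category $\underline{\operatorname{CM}}^{\mathbb Z}R$ has Serre functor $(a)$, by Auslander–Reiten duality. It satisfies $[2]\cong(8\ell)$ because $R$ is a hypersurface. Its Serre functor therefore has $\ell$-th power $[2(\ell-1)]$. It remains to identify this category with $D^b(\operatorname{mod}B)$.

The graded total quotient ring of $R$ is $\prod_\lambda K^\lambda$, where each $K^\lambda$ is a Laurent polynomial ring in a variable of degree $1$. By [BIY, Theorem 1.4 and Corollary 1.5], $\underline{\operatorname{CM}}^{\mathbb Z}R$ has the tilting object
$$\bigoplus_{i=1}^aR(i)_{\ge0}\ \oplus\ \bigoplus_{\lambda\in\Xi}K^\lambda_{\ge0}.$$
The same theorem describes its endomorphism algebra $\Gamma$:

* the maps from the $i$-th to the $j$-th summand form $R_{j-i}=S_{j-i}$;
* the maps from the $i$-th summand to $K^\lambda_{\ge0}$ form $K^\lambda_{-i}$;
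* the only other maps are scalar endomorphisms of the $K^\lambda_{\ge0}$.

Composition is multiplication. We construct a tilting complex over $B$ with this endomorphism algebra, using constructions of Ladkani [La] and Barot–Lenzing [BL].

On the weighted projective line $\mathbb X=\mathbb P(3,5)$ we have $H^0(\mathcal O(d))=S_d$, and $H^1(\mathcal O(d))=0$ for $d>-8$. Each bundle $T_j=\bigoplus_{i=8j-7}^{8j}\mathcal O(i)$ is tilting; see [GL]. The bundle $T_1$ identifies $D^b(\operatorname{coh}\mathbb X)$ with $D^b(\operatorname{mod}C)$. The point sheaf $\mathcal O_\lambda$ at $x^5=\lambda y^3$ corresponds to $M_\lambda$.

The object $S_0$ lies on the boundary of the Auslander–Reiten quiver of $D^b(\operatorname{mod}L)$. The sectional path $Y_1\to\dots\to Y_{\ell-1}=S_0$ gives a tilting complex of linearly oriented type $A$. Thus $\operatorname{RHom}(Y_j,Y_{j'})$ is $k$ for $j\le j'$ and is zero otherwise. By the Künneth formula,
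$$T=\bigoplus_{j=1}^{\ell-1}T_j\otimes Y_j$$
is a tilting complex over $C\otimes L$. Its endomorphism algebra is that of $\bigoplus_{i=1}^a\mathcal O(i)$.

Let $P_\lambda$ be the projective $B$-module at a cap. Then $\operatorname{RHom}_B(P_\lambda,T)=0$, while
$$\operatorname{RHom}_B(T,P_\lambda)=\operatorname{RHom}(T,M_\lambda\otimes S_0)=\bigoplus_{i=1}^a\operatorname{Hom}(\mathcal O(i),\mathcal O_\lambda)=\bigoplus_{i=1}^aK^\lambda_{-i}.$$
These identifications respect multiplication by $S$. Hence $T\oplus\bigoplus_\lambda P_\lambda$ is a tilting complex over $B$ with endomorphism algebra $\Gamma$. ∎

## 5. Every triangular algebra occurs

**Theorem 5.1.** *If $k$ is infinite and $n\ge4$, then every triangular algebra belongs to $\mathcal K_n$. Consequently $\mathcal M\subseteq\mathcal K_n$.*

Fix a triangular algebra $A$. By (M1), we may assume that it is not semisimple. We first encode $A$ in an algebra $E$ with very simple relations, and then draw $E$ in a grid.

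### 5.1. Encoding the multiplication table

Order the vertex idempotents $e_1,\dots,e_r$ so that $e_j(\operatorname{rad}A)e_i=0$ unless $i<j$. Choose a basis $b_1,\dots,b_d$ of $\operatorname{rad}A$ with each element in some $e_jAe_i$. Write
$$b_tb_s=\sum_q\gamma_{ts}^qb_q.$$
Triangularity gives $\gamma_{ts}^s=0$. Define three finite families:

* $\mathcal X$ consists of the standard columns $\iota_1,\dots,\iota_d\in A^d$ and the column $\alpha=(b_1,\dots,b_d)^{\mathsf T}$.
* $\mathcal Y$ consists of the standard rows $\pi_1,\dots,\pi_d$ and the rows $\beta_{ts}=b_t\pi_s-\sum_q\gamma_{ts}^q\pi_q$.
* $\mathcal C$ consists of $0,1,b_1,\dots,b_d\in A$.

We have $\beta_{ts}\alpha=0$, and every entry of these rows and columns is a scalar or a basis element. So for each $x\in\mathcal X$ and $y\in\mathcal Y$ we can fix an expression $yx=\lambda c$, with $\lambda\in k^\times$ and $c\in\mathcal C$.

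Let $E$ have vertices $U_1,\dots,U_r,U,V,W,W_1,\dots,W_r$ and arrows
$$u_i:U_i\to U,\quad[x]:U\to V,\quad[y]:V\to W,\quad[c]:U\to W,\quad w_j:W\to W_j,$$
where $x\in\mathcal X$, $y\in\mathcal Y$ and $c\in\mathcal C$. Its relations are:

* **(R1)** $[y][x]=\lambda[c]$ for each fixed expression $yx=\lambda c$;
* **(R2)** $w_j[c]u_i=0$ whenever $e_jce_i=0$.

**Lemma 5.2.** *The algebra $A$ is a minor of $E$.*

*Proof.* By (M3), impose $N(U)=\bigoplus_iN(U_i)$ and $N(W)=\bigoplus_jN(W_j)$ on representations $N$. Each $[c]$ becomes a matrix, whose $(j,i)$ entry vanishes if $e_jce_i=0$. In particular $[0]=0$, and $[1]$ is diagonal, with entries $\sigma_i:U_i\to W_i$. By (R1), every path from $U_i$ to $W_j$ is a multiple of an entry of some $[c]$.

Invert $\sigma_1,\dots,\sigma_r$ in turn. Just before $\sigma_i$ is inverted, the space of morphisms from $U_i$ to $W_i$ is spanned by products of such entries, separated by previously adjoined inverses. Indices never decrease along a nonzero product, and they increase at every entry of a $[b_s]$. So this space is spanned by $\sigma_i$, and (M2) applies.

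We can now identify $N(U)$ and $N(W)$ with one graded space $X=\bigoplus_iN(U_i)$. We have $[\pi_s][\iota_t]=\delta_{st}$. Kill the idempotent $1_V-\sum_s[\iota_s][\pi_s]$, so that $N(V)=X^d$.

The relations (R1) involving some $\iota_s$ or $\pi_s$ express $[\alpha]$ and the $[\beta_{ts}]$ in terms of the operators $[b_s]$ on $X$. The remaining relations $[\beta_{ts}][\alpha]=0$ become
$$[b_t][b_s]=\sum_q\gamma_{ts}^q[b_q].$$
The resulting category is $\operatorname{mod}A$. ∎

### 5.2. Drawing $E$ in a grid

By Proposition 3.1 and Lemma 5.2, it remains to prove that $E\in\mathcal K_n$.

**The ambient algebra.** Choose $g$ odd and large. Since $k$ is infinite, we can choose $\Xi$ to contain $1$ and all the scalars in (R1). Let $H$ be a path algebra of type $D_{\ell+1}$ in which every vertex is a sink or a source. By Proposition 4.1, (G2) and (G3), the algebra
$$\Lambda=B\otimes H\otimes H\otimes H^{\otimes(n-4)}$$
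is $(n,\ell)$-good. Fix one vertex in each of the last $n-4$ factors and omit it from the notation.

Take alternating intervals in the first two copies of $H$ and in $L$. Their product is a large box $Z=[0,2p]^3$ of integer points. The third coordinate belongs to $L$. An arrow changes one odd coordinate to an adjacent even one, and all squares commute.

Thus $\Lambda$ has vertices $(h,z)$, where $h\in\{1,\dots,8\}$ is the *position* on the cycle and $z\in Z$. It also has a cap $(\lambda,z)$ for each $\lambda\in\Xi$ and each $z$ with $z_3=0$. In a representation $N$, this cap carries a vector space and a linear map from it to
$$\operatorname{Hom}_C(M_\lambda,N(-,z)).\tag{2}$$

**One tree for each arrow.** Divide the arrows of $E$ into three groups:
$$\{[x],u_i\},\qquad\{[y],w_j\},\qquad\{[c]\}.$$
Each relation involves exactly one arrow from each group, and every arrow occurs in a relation.

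Number the relations $\rho=1,2,\dots$, so that those of type (R1) are $1,\dots,\rho_0$. Put $z_\rho=(2\rho,2,0)$. Give the arrows $a$ distinct positive even heights $\eta(a)$.

For each relation $\rho$ involving $a$, draw the two segments
$$(2\rho,2,0)\ \text{to}\ (2\rho,2,\eta(a)),\qquad(2\rho,2,\eta(a))\ \text{to}\ (2\rho,0,\eta(a)).$$
Join their final points by the shortest segment in the line $(*,0,\eta(a))$. The integer points on these segments form a tree $T_a\subset Z$. We abbreviate $T_{[x]}$ to $T_x$, and similarly for $y$ and $c$.

Each tree is closed under successors, and its points have at most one odd coordinate. Trees from the same group are disjoint. The trees $T_x$ and $T_y$ lie in the box $Z'=\{z\in Z:z_1\le2\rho_0\}$. The trees $T_{u_i}$ and $T_{w_j}$ are disjoint from $Z'$.

**The vertex quotient.** At each position keep the following *pieces*, for all values of their subscripts.

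| Position | Pieces |
|---|---|
| $1$ | $T_x,\ T_{u_i}$ |
| $4$ | $T_x$ |
| $2$ and $5$ | $T_y,\ T_{w_j}$ |
| $3$ | $T_c$ |
| $6$ and $8$ | $Z$ |
| $7$ | $Z',\ T_{w_j}$ |

For each relation $\rho$, also keep the cap $(\lambda,z_\rho)$. Here $\lambda$ is the scalar in the relation for type (R1), and $\lambda=1$ for type (R2). Delete all other vertices.

Projective dimensions of simple modules add over tensor factors, and the last $n-4$ factors contribute at most $n-4$. The other factors contribute:

* at most $3$ at the sink positions $6,7,8$;
* at most $2$ at the other positions, where only trees are kept;
* at most $2$ at the caps, since $z_\rho$ has even coordinates.

So this vertex quotient belongs to $\mathcal K_n$. We show that $E$ is a minor of it.

**First contraction.** Pieces at the same position are disjoint and closed under successors, so there are no arrows between them. Order the blocks by placing the caps first and then the pieces by position. Lemma 2.1 allows us to contract every piece to a vertex.

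For each arrow $h\to h'$ of $C$, a piece at $h$ is either contained in a piece at $h'$ or disjoint from all of them. In the first case, commutativity and connectedness give exactly one arrow between the two new vertices. In the second case there is none. The squares impose no further conditions. Thus the only remaining relations are those expressed by the cap conditions (2).

**Second contraction.** Contract the following three blocks, each of which is a tree:

* $(6,Z)$, all $(1,T_x)$ and all $(3,T_c)$, to a vertex $U$;
* $(7,Z')$, all $(4,T_x)$ and all $(2,T_y)$, to a vertex $V$;
* $(8,Z)$, all $(5,T_y)$, all $(5,T_{w_j})$ and all $(2,T_{w_j})$, to a vertex $W$.

Put $U_i=(1,T_{u_i})$ and $W_j=(7,T_{w_j})$. Lemma 2.1 applies with the order: caps, the $U_i$, then $U,V,W$, then the $W_j$.

Apart from the caps, we now have exactly the quiver of $E$. The arrows $[x],[y],[c],u_i,w_j$ come from $1\to4$, $2\to5$, $3\to8$, $1\to6$, $2\to7$, respectively.

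**The caps.** Follow a homomorphism in (2) around the cycle, starting at position $1$ and moving towards $6$. For a relation of type (R1), this identifies (2) with
$$\{v\in N(U):[y][x]v=\lambda[c]v\}.$$
For a relation of type (R2), position $4$ is absent at $z_\rho$. The component at position $7$ must therefore vanish, and (2) is
$$\{v\in N(U_i):w_j[c]u_iv=0\}.$$

So each cap is now a source with a single arrow to the starting vertex of its relation. The only condition is that the relation composed with this arrow vanishes. Inverting these arrows by (M2) imposes exactly (R1) and (R2). We obtain $E$, which proves Theorem 5.1. ∎

## 6. Algebras with $NK_1=0$ are minors of triangular algebras

Two square matrices over a ring are *strong shift equivalent* if they are connected by finitely many moves $ab\mapsto ba$, where $a$ and $b$ may be rectangular. We use the following consequence of the main theorem of Boyle and Schmieding [BS]:

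> If $NK_1(A)=0$, then every nilpotent matrix over $A$ is strong shift equivalent to a zero matrix.

**Theorem 6.1.** *Let $A$ be elementary, and suppose that every nilpotent element of $A$ is strong shift equivalent to zero. Then $A\in\mathcal M$.*

In this section, a *category* is $k$-linear, with finitely many objects and finite-dimensional Hom spaces. We identify it with its algebra.

A *category over $A$* is a category with a faithful linear functor $F$ to finitely generated projective right $A$-modules. We regard its morphisms as $A$-linear maps. A formal direct sum $X$ of its objects is *full* if $\operatorname{End}(X)=\operatorname{End}_A(FX)$.

**Lemma 6.2.** *Let $\mathcal E\in\mathcal M$ be a category over an algebra $A$. Let $\sigma:X\to Y$ be a morphism between direct sums of its objects, with $F\sigma$ invertible and with $X$ or $Y$ full. Then the category over $A$ generated by $\mathcal E$ and the components of $(F\sigma)^{-1}$ belongs to $\mathcal M$.*

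*Proof.* Any $h:X\to Y$ equals both $\sigma(\sigma^{-1}h)$ and $(h\sigma^{-1})\sigma$ as an $A$-linear map. Fullness therefore makes $\sigma$ rigid. The generated category is a quotient of $\mathcal E_\sigma$, so Lemma 2.2 applies. ∎

Call a category *layered* if its objects can be ordered $x_1,\dots,x_m$ so that, for all $j$,
$$\operatorname{End}(x_j)=k\cdot1+\sum_{i<j}\operatorname{Hom}(x_i,x_j)\operatorname{Hom}(x_j,x_i).$$

**Lemma 6.3.** *Every layered category $\mathcal E$ belongs to $\mathcal M$.*

*Proof.* Discard zero objects and take two copies of each remaining one, ordered as
$$x_1'<\dots<x_m'<x_1''<\dots<x_m''.$$
Allow all morphisms of $\mathcal E$ from a smaller object to a larger one, scalar endomorphisms, and nothing else. This is a triangular category over the algebra of $\mathcal E$.

Adjoin the inverses of the identity maps $\sigma_j:x_j'\to x_j''$ in increasing order of $j$. At stage $j$, an endomorphism of $x_j$ that factors through $x_i$, with $i<j$, is available as a composite
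$$x_j'\longrightarrow x_i''\xrightarrow{\sigma_i^{-1}}x_i'\longrightarrow x_j'.$$
So $x_j'$ is full, and Lemma 6.2 applies. The final category is equivalent to $\mathcal E$. ∎

**Lemma 6.4.** *Under the hypothesis of Theorem 6.1, there is a layered category over $A$ containing objects $w_1,\dots,w_r$ such that $Fw_i=e_iA$ and $\bigoplus_iw_i$ is full.*

*Proof.* We use induction on $\dim\operatorname{rad}A$. If $A$ is semisimple, the objects $e_iA$ suffice.

Otherwise choose a nonzero $z\in e_j(\operatorname{rad}A)e_i$ annihilated by the radical on both sides. Then $I=kz$ is an ideal. For projective modules $P,P'$, let $I(P,P')$ be the space of maps that vanish modulo $I$. Every such map is a sum of composites
$$P\longrightarrow e_iA\xrightarrow{\ z\ }e_jA\longrightarrow P'.\tag{3}$$

The hypothesis passes to $A/I$, so the lemma holds for $A/I$. Lift the objects of the resulting category to projective $A$-modules, and take all lifts of its morphisms. This gives a category $\mathcal E_1$ over $A$ with the required objects $w_1,\dots,w_r$. It is layered modulo $I$.

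Next we construct a layered category $\mathcal E_0$ over $A$ with an object $v$ such that
$$Fv=e_iA,\qquad I(Fv,Fv)\subseteq\operatorname{End}(v).\tag{4}$$
If $i\ne j$, take one object with scalar endomorphisms.

Suppose $i=j$. The hypothesis gives projectives $X_0=e_iA,X_1,\dots,X_m$ and maps $a_t:X_{t-1}\to X_t$, $b_t:X_t\to X_{t-1}$, with
$$b_1a_1=z,\qquad a_tb_t=b_{t+1}a_{t+1}\quad(t<m),\qquad a_mb_m=0.$$
For the first step, take $X_1=A$, with $a_1$ the inclusion and $b_1$ multiplication by $z$. Let $\mathcal E_0$ be generated by these maps, and put $v=X_0$. The relations reduce every closed walk at $X_t$ to a power of $b_{t+1}a_{t+1}$ when $t<m$, and give $\operatorname{End}(X_m)=k$. So $\mathcal E_0$ is layered in the order $X_m,\dots,X_0$, and (4) holds.

Now join $\mathcal E_0$ and $\mathcal E_1$. For $y\in\mathcal E_0$ and $x\in\mathcal E_1$, set
$$\operatorname{Hom}(x,y)=\mathcal E_0(v,y)\operatorname{Hom}_A(Fx,Fv),\qquad\operatorname{Hom}(y,x)=I(Fv,Fx)\,\mathcal E_0(y,v).$$
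These spaces are stable under composition with morphisms of $\mathcal E_0$ and of $\mathcal E_1$. A composite $x\to y\to x'$ vanishes modulo $I$, so it belongs to $\mathcal E_1$. A composite $y\to x\to y'$ belongs to $\mathcal E_0$ by (4). We have therefore defined a category over $A$ in which $\mathcal E_0$ and $\mathcal E_1$ are full subcategories.

Place the objects of $\mathcal E_0$ first. By (3), every element of $I(Fx,Fx)$ is a sum of morphisms factoring through $v$. Hence the joined category is layered. ∎

*Proof of Theorem 6.1.* Take two copies $\mathcal E'$ and $\mathcal E''$ of the category in Lemma 6.4. Allow all $A$-linear maps from objects of $\mathcal E'$ to objects of $\mathcal E''$, and none in the other direction. The resulting category is layered, so it belongs to $\mathcal M$ by Lemma 6.3.

Every projective module is a direct sum of modules $e_iA$. For each object of $\mathcal E'$, choose an $A$-linear isomorphism to a sum of objects $w_i''$. For each object of $\mathcal E''$, choose one from a sum of objects $w_i'$. These maps belong to our category, and each has a full source or target. By Lemma 6.2 we can adjoin their inverses one at a time and remain in $\mathcal M$.

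In the resulting category, every object is isomorphic to a sum of objects $w_i''$. Its algebra is therefore Morita equivalent to $\operatorname{End}(\bigoplus_iw_i'')=A$. ∎

## 7. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* Put $J=\operatorname{rad}A$. The implication (1)⇒(2) is immediate.

(2)⇒(3). Let $\Gamma\to A$ be surjective, with $\operatorname{gl.dim}\Gamma<\infty$. The ideal $J[t]$ is nilpotent, and $NK_1(A/J)=0$. By row reduction, every class in $NK_1(A)$ is therefore represented by a unit $u(t)\in1+J[t]$. Replacing it by $u(t)u(0)^{-1}$, we may assume that $u(t)\in1+tJ[t]$.

Since $\operatorname{rad}\Gamma$ maps onto $J$, this class lifts to $NK_1(\Gamma)$. That group vanishes because $\Gamma$ is noetherian of finite global dimension [BHS].

(3)⇒(1). By [BS] and Theorem 6.1, $A\in\mathcal M$. By Theorem 5.1, $A\in\mathcal K_n$. So $A$ is Morita equivalent to a vertex quotient of a good algebra $\Lambda$. Both $A$ and this quotient are basic, so they are isomorphic. The algebra $\Lambda$ is elementary and fractionally Calabi–Yau, and it is $n$-representation-finite by (G1).

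(2)⇒(4). By Lenzing's theorem [Le, Satz 5], every nilpotent element of an algebra of finite global dimension is a sum of commutators. The inclusion in (4) passes to quotients.

(4)⇒(3) in characteristic zero. Since $A=k^r\oplus J$, condition (4) gives $J=[A,J]$. For this split nilpotent ideal, Goodwillie's theorem [Go] gives
$$K_1(A[t],J[t])\otimes\mathbb Q\cong HC_0(A[t],J[t])\otimes\mathbb Q=(J/[A,J])[t]=0.$$
Hence $NK_1(A)\otimes\mathbb Q=0$. Since $NK_1$ of a $\mathbb Q$-algebra is a $\mathbb Q$-vector space [We], we get $NK_1(A)=0$. ∎

*Proof of Corollary C.* Part (1) is immediate.

For (2), choose $m$ with $J^m=0$. The algebra $\operatorname{End}_A(\bigoplus_{i=1}^mA/J^i)^{\rm op}$ has finite global dimension [Au]. Its basic algebra is elementary and has $A$ as a corner algebra. Apply Theorem A to it.

For (3), a heredity chain shows that an elementary quasi-hereditary algebra is layered. In any nonzero vertex quotient $A$, the first surviving vertex $i$ therefore satisfies $e_iAe_i=k$. Now take the algebra with arrows $a,c:1\to2$ and $b:2\to1$, and relations $ab=bc=0$. It has global dimension $3$, and $ba$ and $cb$ are nonzero radical endomorphisms at its two vertices. An elementary $\Lambda$ realising it in Theorem A is not quasi-hereditary. ∎

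## 8. Proof of Theorem B

A loop is not a sum of commutators, as one sees modulo the square of the radical. So loops are excluded by Lenzing's theorem.

Conversely, let $Q$ have vertices $1,\dots,r$ and no loops. Call an arrow $i\to j$ *ascending* if $i<j$, and *descending* otherwise. Let $A$ be the quotient of $kQ$ in which an ascending arrow followed by a descending arrow is zero. It is finite-dimensional and has quiver $Q$. We show that $A\in\mathcal K_n$ for $n\ge3$.

**Reduction to a triangular algebra.** Let $A_1$ have vertices $j^-,j,j^+,j'$ for each $j$. Its arrows and relations are:

* $j^-\to j\to j^+$, with zero composite;
* $s_j:j\to j'$;
* one arrow $i\to j^-$ for each ascending arrow $i\to j$;
* one arrow $j^+\to i'$ for each descending arrow $j\to i$.

This quiver is acyclic. Eliminate $j^-$ and $j^+$ by (M3), using the incoming arrows of $j^-$ and the outgoing arrows of $j^+$. What remains has the arrows $s_j$, ascending arrows $i\to j$, and descending arrows $j\to i'$. An ascending arrow followed by a descending one is zero.

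Contract $s_r,s_{r-1},\dots,s_1$ in that order. At stage $j$, a descending arrow out of $j$ ends at a sink different from $j'$. A nonzero path starting with an ascending arrow can never descend. So $s_j$ is the only nonzero path from $j$ to $j'$, and (M2) applies. The result is $A$.

**Drawing $A_1$.** Take $\Lambda=H^{\otimes n}$, with $H$ as in Section 5 and $\ell$ large and odd. Fix a vertex in each of the last $n-3$ factors. The first three factors contain a large alternating grid.

In the plane of height $0$, consider the sets
$$G^+=\{(0,0)\},\qquad G=\{(1,0),(2,0),(2,1)\},$$
$$G^-=\{(1,1),(1,2),(1,3),(2,3),(1,4),(2,4)\},\qquad G'=\{(6,0)\}.$$
In the vertex quotient on their union, the squares from $(1,1)$ to $(2,0)$ and from $(1,3)$ to $(2,4)$ commute. The path $(1,1)\to(1,0)\to(0,0)$ is zero. There are no other relations. Contracting the four sets therefore gives $G^-\to G\to G^+$, with zero composite, and an isolated vertex $G'$.

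Place $r$ copies of this configuration far apart and away from the sides of the grid, using even translations. They represent the vertices $j^-,j,j^+,j'$. In each copy, erect tall vertical segments on $(2,4),(2,0),(0,0),(6,0)$, and add each segment to the block containing its foot.

Give each remaining arrow of $A_1$ its own positive even height. At that height, join the segments of its source and target by a simple path along lines with an even coordinate, avoiding all other vertical segments. Add the interior points of the path to the block of the source. The last edge of the path points into the target segment, since it ends at a point with even coordinates.

Delete all other vertices. Every remaining point has at most two odd coordinates, so the vertex quotient lies in $\mathcal K_n$. The added points have at most one odd coordinate and create no new relations.

Each block is a tree, possibly with one commutative square attached. It contracts to a vertex by contracting the square first. Since the quiver of $A_1$ is acyclic, Lemma 2.1 contracts all the blocks and yields $A_1$. By Proposition 3.1, $A\in\mathcal K_n$. This proves the first assertion.

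**Failure for $n\le2$.** The algebra $1\rightleftarrows2$ with one of its two composites zero has global dimension $2$. It therefore suffices to exclude 2-cycles between simples with endomorphism ring $k$. For $n=1$, hereditary algebras have no oriented cycles.

For $n=2$ we recall two standard arguments; compare [To] and [GLS]. Let $\Lambda$ be 2-representation-finite and let $S$ be simple. The functor $\tau_2^-=\operatorname{Ext}^2(D\Lambda,-)$ is right exact, and
$$\operatorname{Ext}^2(S,S)\cong D\operatorname{Hom}(\tau_2^-S,S).$$
If this space were nonzero, every $\tau_2^{-i}\Lambda$ would map onto $S$. But $\tau_2^{-i}\Lambda=0$ for large $i$ [IO1, §2]. Hence $\operatorname{Ext}^2_\Lambda(S,S)=0$.

Let $A=kQ/I$ be an elementary vertex quotient of $\Lambda$. Its module category is closed under extensions in $\operatorname{mod}\Lambda$, so $\operatorname{Ext}^2_A(S,S)$ embeds in $\operatorname{Ext}^2_\Lambda(S,S)$ and vanishes too. Thus no element of $I$ involves a cycle of length two.

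Suppose that $a,b$ form a 2-cycle in $Q$. The sum of the coefficients of $ab$ and $ba$ is then a well-defined linear functional on $A$. It vanishes on commutators but not on $ab$. This contradicts Lenzing's theorem, applied to $\Lambda$ and its quotient $A$. ∎
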